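\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{esem}[thm]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\En}{\mathcal{E}^{1}_{norm}}
\newcommand{\M}{\mathcal{M}^{+}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{Continuity method with freely movable singularities\\ for complex Monge-Amp\`ere equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $MA_\omega(u)=e^{-\lambda u}\mu$ on a compact K\"ahler manifold when the prescribed singularities move without any ordering. For $\lambda<0$ the solutions converge strongly if and only if the model envelopes converge in $L^1$ and their volumes converge. For $\lambda=0$ the only further condition is uniform integrability. For $\lambda>0$ and densities $e^{-\chi}$ with $\chi$ quasi-plurisubharmonic, we prove that coercivity of the Ding functional is open for this convergence, and that it implies compactness of the set of all solutions. We assume neither positivity of the twisting current nor that the solutions are maximizers. The main tool is a convexity inequality with bounded error for the Ding functional.
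\end{abstract}
{\small\textbf{Keywords:} Complex Monge-Amp\`ere equations, prescribed singularities, Ding functional, K\"ahler-Einstein metrics.}

\section{Introduction.}
Fix a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n$. For $u\in PSH(X,\omega)$ let $MA(u)$ be the non-pluripolar product $(\omega+dd^cu)^n$, and let $V_u$ be its mass. We consider the equations
\begin{equation}\label{eq:MA}
\begin{cases}MA(u)=e^{-\lambda u}\mu\\ u\in\E(\psi),\end{cases}
\end{equation}
where $\lambda\in\R$ and $\mu$ is a finite non-pluripolar measure. The singularities are prescribed by an element $\psi$ of $\M$, the set of model type envelopes with $V_\psi>0$. Here $\E(\psi)$ is the class of $\psi$-relative full mass, and $\E^1(\psi)$ is the subclass on which the relative energy $E_\psi$ is finite. The subscript $norm$ means $\sup_Xu=0$.

Trusiani \cite{Tru} introduced a continuity method for (\ref{eq:MA}) in which $\psi$ varies together with $\mu$. Following him, we say that $u_k\in\E(\psi_k)$ converges \emph{strongly} to $u\in\E^1(\psi)$ if $u_k\to u$ weakly (that is, in $L^1$) and $E_{\psi_k}(u_k)\to E_\psi(u)$. His results require $\{\psi_k\}$ to be totally ordered, so a pole may change its strength but not its position. For $\lambda>0$, he obtains openness only when the singularities decrease. His closedness theorem concerns maximizers of a functional whose suprema are assumed to be bounded. Both results need an extra integrability condition.

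We drop the ordering. We say that $\psi_k\to\psi$ \emph{with volumes} in $\M$ if
$$\psi_k\to\psi\ \text{ weakly}\qquad\text{and}\qquad V_{\psi_k}\to V_\psi .$$
The second condition is automatic for totally ordered sequences \cite[\S2]{Tru}, but not in general (Example \ref{ex:vol}). As in \cite{Tru}, the results depend on the sign of $\lambda$.

\begin{theorem}\label{A}
Let $\psi_k,\psi\in\M$, and let $\mu_k\to\mu$ in total variation be non-pluripolar measures of masses $V_{\psi_k},V_\psi$. Let $u_k\in\E_{norm}(\psi_k)$ and $u\in\E_{norm}(\psi)$ solve $MA(u_k)=\mu_k$ and $MA(u)=\mu$. The following are equivalent:
\begin{center}
(i) $\psi_k\to\psi$ weakly;\quad (ii) $\psi_k\to\psi$ in capacity;\quad (iii) $u_k\to u$ weakly;\quad (iv) $u_k\to u$ in capacity.
\end{center}
When they hold, $u\in\E^1(\psi)$ and $u_k\to u$ strongly if and only if
\begin{equation}\label{eq:UI}
\lim_{T\to\infty}\limsup_{k\to\infty}\int_X(\psi_k-u_k-T)^+d\mu_k=0 .
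\end{equation}
\end{theorem}

The equivalence (ii)$\Leftrightarrow$(iv) is due to Pang, Sun, Wang and Zhou \cite{PSWZ}, who also allow moving big classes. It refines the stability theorem of \cite{DDL3} for the distance $d_{\mathcal S}$ on singularity types. What we add is that weak convergence suffices, together with the criterion for convergence of the energies. The latter extends \cite[Theorem A]{Tru} to unordered sequences.

\begin{theorem}\label{B}
Let $\lambda<0$, let $\psi_k,\psi\in\M$, and let $\mu_k\to\mu$ in total variation be nonzero non-pluripolar measures. Let $u_k,u$ be the corresponding solutions of (\ref{eq:MA}). The following are equivalent:
\begin{center}
(i) $\psi_k\to\psi$ with volumes;\quad (ii) $u_k\to u$ weakly;\quad (iii) $u_k\to u$ strongly and in capacity.
\end{center}
\end{theorem}

Our main results concern $\lambda>0$ and $\mu=f\omega^n$. The relevant Ding-type functional is
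$$F_{f,\psi,\lambda}(u):=E_\psi(u)+\frac{V_\psi}{\lambda}\log\int_Xe^{-\lambda u}f\omega^n .$$
It is \emph{coercive with slope} $A\in(0,1)$ if $F_{f,\psi,\lambda}\le AE_\psi+B$ on $\En(\psi)$ for some constant $B$. For a sequence of data we write $F_k:=F_{f_k,\psi_k,\lambda_k}$ and $F:=F_{f,\psi,\lambda}$, and we consider the condition
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\lambda_k\to\lambda>0,\qquad \psi_k\to\psi\text{ with volumes},\qquad f_k=e^{-\chi_k},\quad f=e^{-\chi},\\
\text{where }\chi_k\to\chi\text{ weakly in }PSH(X,K\omega)\text{ for some }K>0 .
\end{gathered}
\end{equation}
This includes all smooth positive densities and those of effective divisors. The twisting current $Ric(\omega)+dd^c\chi-\lambda\omega$ need not be positive, so $F$ need not be concave along geodesics.

\begin{theorem}[Openness]\label{C}
\leavevmode
\begin{itemize}
\item[(1)] Assume (\ref{H}), and let $F$ be coercive with slope $A$. For each $A'\in(0,A)$ there is $B'$ such that, for all large $k$,
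$$F_k\le A'E_{\psi_k}+B'\quad\text{on }\En(\psi_k),$$
and $MA(u)=e^{-\lambda_ku}f_k\omega^n$ has a solution in $\E^1(\psi_k)$.
\item[(2)] Let $\lambda>0$, $\psi\in\M$ and $0\le f\in L^p\setminus\{0\}$ with $p>1$, and let $F_{f,\psi,\lambda}$ be coercive. The following are equivalent:
\begin{itemize}
\item[(a)] $e^{-\lambda'\psi}f\in L^1$ for some $\lambda'>\lambda$;
\item[(b)] there is $\Gamma>1$ such that, for every $\psi'\in\M$ with $V_{\max(\psi,\psi')}<\Gamma\min(V_\psi,V_{\psi'})$, the functional $F_{f,\psi',\lambda}$ is coercive and $MA(u)=e^{-\lambda u}f\omega^n$ has a solution in $\E^1(\psi')$.
\end{itemize}
\end{itemize}
\end{theorem}

Part (2) contains \cite[Theorem C]{Tru}. That result is the case $\psi'\ge\psi$, under the stronger assumption $c(\psi)>\lambda p/(p-1)$ on the complex singularity exponent. For Fano manifolds and algebraically approximable singularities, openness with respect to $d_{\mathcal S}$ is proved in \cite{TruY}. Part (1) uses a weaker topology, in which poles can move and collide. It fails if the density is allowed to vanish (Example \ref{ex:open}).

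\begin{theorem}[Closedness]\label{D}
Let $u_k\in\E^1(\psi_k)$ be any solutions of $MA(u_k)=e^{-\lambda_ku_k}f_k\omega^n$. In each of the following cases a subsequence converges, strongly and in capacity, to a solution $u\in\E^1(\psi)$ of $MA(u)=e^{-\lambda u}f\omega^n$.
\begin{itemize}
\item[(1)] (\ref{H}) holds and $F$ is coercive.
\item[(2)] (\ref{H}) holds and $\sup_Xu_k\le C$.
\item[(3)] $\lambda_k=\lambda>0$, $\psi_k\to\psi$ with volumes, $0\le f_k\to f\neq0$ in $L^p$ with $p\in(1,\infty]$, $c(\psi)>\lambda p/(p-1)$, $\sup_Xu_k\le C$ and $F_k(u_k)\ge-C$.
\end{itemize}
\end{theorem}

Maximizers satisfy the last inequality in (3), so this case contains \cite[Theorem D]{Tru}. Case (1) supplies the bound on $\sup_Xu_k$ that is a hypothesis there. It rests on the estimate $F_k(u_k)\ge-C$, which we prove for \emph{every} solution (Proposition \ref{prop:apriori}).

The closest earlier compactness result is in \cite{PSWZ}. It treats big classes with minimal singularities, and assumes that the twisting currents are semipositive, that $\chi_k\to\chi$ in capacity and that $\chi_k\ge\chi-C$. Case (1) appears to be new even for $\psi=0$ and a fixed smooth density. Darvas and Zhang \cite{DZ} proved, without semipositivity, that $F_{e^{-\chi},0,\lambda}$ is bounded above and that solutions exist when $\lambda$ is smaller than the valuative delta invariant. The functional is coercive in that range by H\"older's inequality, so Theorem \ref{D} shows that the whole set of solutions is compact. In dimension one such statements go back to \cite{BM,LS}. Examples \ref{ex:closed} and \ref{ex:sharp} show that neither coercivity nor the form of the densities can be dropped.

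Finally we apply these results to $(D,[\psi])$-log K\"ahler-Einstein (KE) metrics. These are the currents $\omega_u=\omega+dd^cu$ with $u\in\E^1(\psi)$ and $Ric(\omega_u)=\lambda\omega_u+[D]$.

\begin{theorem}\label{E}
Let $D_k,D$ be effective $\R$-divisors with $[D_k]\to[D]$ as currents. Assume $c_1(X)-\{[D_k]\}=\lambda_k\{\omega\}$, put $\lambda:=\lim\lambda_k$, and let $\psi_k\to\psi$ with volumes.
\begin{itemize}
\item[(i)] Suppose $\lambda_k=\lambda\le0$ and $D$ is klt. Then for large $k$ there is a unique $(D_k,[\psi_k])$-log KE metric, and these metrics converge strongly to the $(D,[\psi])$-log KE metric.
\item[(ii)] Suppose $\lambda>0$ and the Ding functional of $(D,\psi)$ is coercive. Then $(D_k,[\psi_k])$-log KE metrics exist for all large $k$, and every sequence of them has a subsequence converging strongly to a $(D,[\psi])$-log KE metric.
\end{itemize}
\end{theorem}

Throughout, the K\"ahler class is fixed and the limit volume is positive. We do not decide whether Theorem \ref{D}(1) holds for a fixed density with zeros.

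\subsection{Structure of the paper.}
Section \ref{sec:pre} recalls known facts and develops two tools: a formula for the energy in terms of contact sets, and a criterion for convergence in capacity. Section \ref{sec:main} proves Theorems \ref{A}--\ref{D}. Section \ref{sec:KE} contains the proof of Theorem \ref{E} and the examples.

\section{Preliminaries.}\label{sec:pre}
We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and we write $u\preccurlyeq v$ if $u\le v+C$. Sets defined by inequalities between $\omega$-psh functions are understood up to pluripolar sets. We denote by $P(h)$ the largest $\omega$-psh function below $h$, and put $P(u,v):=P(\min(u,v))$ and $P[u]:=(\lim_{\tau\to\infty}P(0,u+\tau))^*$. Thus $\M=\{\psi:P[\psi]=\psi,\ V_\psi>0\}$. We will use the following known facts.

\begin{itemize}
\item[(P1)] $MA$ is local in the plurifine topology, and $MA((1-t)u+tv)\ge(1-t)^nMA(u)$ for $t\in[0,1]$ \cite{BEGZ}. If $u\preccurlyeq v$ then $V_u\le V_v$ \cite{WN}. If $u\le v$ then $MA(u)\le MA(v)$ on $\{u=v\}$ \cite[Lemma 4.5]{DDL3}.

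\item[(P2)] If $V_u>0$ then $P[u]\in\M$ and $u\in\E(P[u])$. Let $\psi\in\M$. If $u\preccurlyeq\psi$ then $u\le\psi+\sup_Xu$. If $u,v\in\E(\psi)$ then $P[u]=\psi$, and the comparison principle $MA(v)(\{u<v\})\le MA(u)(\{u<v\})$ holds \cite{DDL1}.

\item[(P3)] If $v\le0$ then $MA(v)=\omega^n$ on $\{v=0\}$, and $MA(\psi)=\one_{\{\psi=0\}}\omega^n$ for $\psi\in\M$ \cite{DNT}. If $h$ is quasi-continuous and $P(h)\not\equiv-\infty$, then $MA(P(h))$ is carried by $\{P(h)=h\}$ \cite{DDL4}. Moreover \cite[Lemma 3.7]{DDL1}
$$MA(P(u,v))\le\one_{\{P(u,v)=u\}}MA(u)+\one_{\{P(u,v)=v\}}MA(v).$$

\item[(P4)] $\Capa(\{\rho<-s\})\le C/s$ for all $\rho\in PSH_{norm}(X,\omega)$ and $s>0$. If $G_k$ are Borel sets with $\Capa(G_k)\to0$, there are $\gamma_k\in PSH_{norm}(X,\omega)$ and $M_k\to\infty$ with $\gamma_k\le-M_k$ on $G_k$ \cite[Chapter 9]{GZ}. If $u_k\to u$ and $v_k\to v$ in capacity, then $\liminf MA(v_k)(\{u_k>c\})\ge MA(v)(\{u>c\})$ for all $c\in\R$ (see \cite[Theorem 2.3]{DDL1} and \cite[\S2]{DDL4}).

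\item[(P5)] Monotone sequences converge in capacity, and convergence in capacity implies weak convergence. Let $u_k\to u$ weakly. Then $(\sup_{j\ge k}u_j)^*\searrow u$, so $\Capa(\{u_k>u+\delta\})\to0$ for all $\delta>0$. Also $u_k\to u$ in measure for every fixed non-pluripolar measure (\cite{GZ}, see also \cite[\S2.1]{PSWZ}). If $MA(u_k)\to\mu$ in total variation, then $MA(u)\ge\mu$ \cite[Lemma 2.8]{DDL2}.

\item[(P6)] For $\lambda<0$ and $\mu\ne0$, (\ref{eq:MA}) has a unique solution. For $\lambda=0$ and $\mu(X)=V_\psi$, it has a unique normalized solution \cite{DDL2}. For $\lambda>0$, if $F_{f,\psi,\lambda}$ attains a finite maximum on $\E^1(\psi)$, then a translate of the maximizer solves (\ref{eq:MA}) with $\mu=f\omega^n$ (\cite[Theorem 4.22]{DDL1}, \cite[\S3.2]{Tru}).

\item[(P7)] $E_\psi$ is nondecreasing on $\{u\preccurlyeq\psi\}$. It satisfies $E_\psi(\psi)=0$, $E_\psi(u+c)=E_\psi(u)+cV_\psi$ and $E_\psi(u)=\lim_jE_\psi(\max(u,\psi-j))$. For $u,v\in\E^1(\psi)$ we have $E_\psi(v)-E_\psi(u)\le\int_X(v-u)MA(u)$ \cite{DDL1,DDL4}.

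\item[(P8)] If $\varphi_k\to\varphi$ weakly in $PSH(X,K\omega)$ and $e^{-\varphi}\in L^1$, then $e^{-\varphi_k}\to e^{-\varphi}$ in $L^q$ for some $q>1$. This combines the openness theorem \cite{GuZ} with the Main Theorem of \cite{DK}. If $0\le f\in L^p$ with $p>1$, then for small $\alpha>0$ the integrals $\int_Xe^{-\alpha\rho}f\omega^n$ are bounded on $PSH_{norm}(X,\omega)$ \cite{GZ}. Finally, $c(v)=c(\psi)$ for $v\in\E(\psi)$ \cite[\S3.3]{Tru}.
\end{itemize}

\subsection{Energy and contact sets.}
For an $\omega$-psh function $u\le0$ and $\tau\ge0$, set
$$p_\tau:=P(0,u+\tau),\qquad w_u(\tau):=\int_{\{p_\tau=0\}}\omega^n .$$
The function $w_u$ is nondecreasing. Since $u\le p_\tau\le u+\tau$, (P1) and (P3) give
\begin{equation}\label{eq:contact}
V_u-w_u(\tau)=MA(p_\tau)(\{p_\tau<0\}),\qquad \one_{\{p_\tau<0\}}MA(p_\tau)\le\one_{\{p_\tau=u+\tau\}}MA(u).
\end{equation}
Part (i) of the next lemma is a relative form of the description of the energy through Legendre transforms of geodesics \cite{RWN,Dar}.

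\begin{lem}\label{lem:energy}
Let $\psi\in\M$ and let $u\le\psi$ be $\omega$-psh.
\begin{itemize}
\item[(i)] $-E_\psi(u)=\int_0^\infty(V_\psi-w_u(\tau))\,d\tau$. If this is finite, then $u\in\E^1(\psi)$.
\item[(ii)] If $u\in\E(\psi)$, then $2^{-n}MA(u)(\{\psi-u>2\tau\})\le V_\psi-w_u(\tau)\le MA(u)(\{\psi-u\ge\tau\})$.
\end{itemize}
\end{lem}
\begin{proof}
By (P2), $p_\tau\le\psi$.

(i) Suppose first that $u-\psi$ is bounded, so that $p_0=u$ and $p_\tau=\psi$ for large $\tau$. For $\tau<\tau'$ we have $0\le p_{\tau'}-p_\tau\le\tau'-\tau$. This difference vanishes on $\{p_\tau=0\}$ and equals $\tau'-\tau$ on $\{p_{\tau'}=u+\tau'\}$. Applying (P7) in both directions and using (\ref{eq:contact}), we get
$$(\tau'-\tau)(V_\psi-w_u(\tau'))\le E_\psi(p_{\tau'})-E_\psi(p_\tau)\le(\tau'-\tau)(V_\psi-w_u(\tau)).$$
Summing over finer and finer partitions gives the formula. In general let $u_j=\max(u,\psi-j)$. Then $P(0,u_j+\tau)\searrow p_\tau$, so the zero sets decrease to $\{p_\tau=0\}$, and monotone convergence applies. Since $w_u\le V_u\le V_\psi$, finiteness of the integral forces $V_u=V_\psi$.

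(ii) The upper bound follows from (\ref{eq:contact}) and $p_\tau\le\psi$. For the lower bound, the set $O=\{p_\tau<(u+\psi)/2\}$ contains $\{\psi-u>2\tau\}$ and lies in $\{p_\tau<0\}$. By (P1) and the comparison principle,
$$2^{-n}MA(u)(O)\le MA\big(\tfrac{u+\psi}{2}\big)(O)\le MA(p_\tau)(O)\le V_\psi-w_u(\tau).\qedhere$$
\end{proof}

For a sequence $u_k\le0$ we write $p_{k,\tau}:=P(0,u_k+\tau)$.

\begin{lem}\label{lem:usc}
Let $u_k\to u$ weakly, with $u_k\le0$.
\begin{itemize}
\item[(i)] For all $\tau\ge0$ and $\delta>0$, $\Capa(\{p_{k,\tau}>p_\tau+\delta\})\to0$ and $\limsup w_{u_k}(\tau)\le w_u(\tau)$.
\item[(ii)] If $\psi_k\to\psi$ with volumes, $u_k\in\En(\psi_k)$ and $E_{\psi_k}(u_k)\ge-R$, then $u\in\En(\psi)$ and $E_\psi(u)\ge\limsup E_{\psi_k}(u_k)$.
\end{itemize}
\end{lem}
\begin{proof}
The functions $(\sup_{j\ge k}p_{j,\tau})^*$ decrease to an $\omega$-psh function below $\min(0,u+\tau)$, hence below $p_\tau$. This gives the first claim. It also gives $\limsup\one_{\{p_{k,\tau}=0\}}\le\one_{\{p_\tau=0\}}$, and Fatou's lemma completes (i). In (ii) we have $\sup_Xu=0$ and $u\le\psi$, so it suffices to apply Fatou's lemma to the formula of Lemma \ref{lem:energy}(i).
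\end{proof}

\subsection{Convergence in capacity.}
The next lemma is a quantitative version of \cite[Lemma 4.3]{DDL3}, and we follow the same envelope argument.

\begin{lem}\label{lem:dom}
Let $u\le v\le0$ be $\omega$-psh, and let $b>1$ and $\delta,s\ge0$ satisfy
$$b^n\big(V_v-MA(u)(\{u\ge v-\delta\})\big)<MA(v)(\{v\ge-s\}).$$
Then there is $\rho\in PSH_{norm}(X,\omega)$ with $u\ge(1-\frac1b)v+\frac{\rho-s}{b}-\delta$. In particular $v-u\le\delta+\frac{s-\rho}{b}$.
\end{lem}
\begin{proof}
For $j>\delta$ let $u_j=\max(u,v-j)$ and $\sigma_j=P(v+b(u_j-v))$. Both have the singularity type of $v$. We have $\frac1b\sigma_j+(1-\frac1b)v\le u_j$. By (P3), $MA(\sigma_j)$ is carried by the set where equality holds, and on that set $MA(\sigma_j)\le b^nMA(u_j)$ by (P1). The comparison principle and plurifine locality now give
\begin{align*}
MA(v)(\{\sigma_j<v-b\delta\})&\le MA(\sigma_j)(\{\sigma_j<v-b\delta\})\le b^nMA(u_j)(\{u_j<v-\delta\})\\
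&=b^n\big(V_v-MA(u)(\{u\ge v-\delta\})\big)<MA(v)(\{v\ge-s\}).
\end{align*}
So at some point $\sigma_j\ge v-b\delta\ge-s-b\delta$. Hence $\sigma_j$ decreases to an $\omega$-psh function $\sigma$ with $\sup_X\sigma\ge-s-b\delta$. Take $\rho=\sigma-\sup_X\sigma$.
\end{proof}

When poles move, two nearby potentials need not have comparable singularities. The following gluing gives one of them the singularities of the other, at a small cost.

\begin{lem}\label{lem:glue}
Let $u_k,v_k\le0$ be $\omega$-psh, with $\sup_Xv_k$ bounded, $u_k\to u$ in capacity and $V_u>0$. Suppose that $\Capa(\{v_k>u_k+t\})\to0$ for some $t\ge0$. Then for large $k$ there are numbers $\epsilon_k\to0$ and $C_k\to\infty$, an $L^1$-bounded sequence $\rho_k\le0$ of $\omega$-psh functions, and $\omega$-psh functions $g_k$, such that with $\tilde v_k:=(1-\epsilon_k)v_k+\epsilon_k\rho_k$,
$$u_k\le g_k\le\min(0,u_k+t),\qquad g_k=\max(u_k,\tilde v_k)\ \text{ on }\{u_k>-C_k\}.$$
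In particular $g_k-\max(u_k,v_k)\to0$ in capacity.
\end{lem}
\begin{proof}
By (P4) there are $\delta,c>0$ with $MA(u_k)(\{u_k\ge-\delta\})\ge c$ for large $k$. Lemma \ref{lem:dom} with $v=0$, $s=0$ and a fixed $b>1$ close to $1$ gives $\omega$-psh functions $\sigma_k\le bu_k$ with $\sup_X\sigma_k=-b\delta$. Let $G_k=\{v_k>u_k+t\}$, and take $\gamma_k,M_k$ from (P4). Fix $\theta\in(1/b,1)$, and set
$$\eta=\theta b-1,\qquad\rho_k=\theta\sigma_k+(1-\theta)\gamma_k,\qquad\epsilon_k=M_k^{-1/3},\qquad C_k=M_k^{1/2}.$$
On $G_k$ we have $\tilde v_k\le-(1-\theta)M_k^{2/3}\le-C_k$ for large $k$. Off $G_k$, the bound $\rho_k\le(1+\eta)u_k$ gives $\tilde v_k\le u_k+t+\epsilon_k\eta u_k$. Since $\epsilon_kC_k\to\infty$, it follows that for large $k$
$$\tilde v_k\le-C_k\ \text{ on }\{u_k\le-C_k\},\qquad\tilde v_k\le u_k+t\ \text{ on }\{u_k>-C_k\}.$$

Define $g_k=\max(u_k,\tilde v_k)$ on $\{u_k>-C_k\}$ and $g_k=u_k$ elsewhere. To see that $g_k$ is $\omega$-psh, take smooth $\omega$-psh functions $\varphi_m\searrow u_k$ \cite{BK}. On the boundary of the open set $\{\varphi_m>-C_k\}$ we have $u_k\le-C_k$, hence $\tilde v_k\le\varphi_m$. So the function equal to $\max(\varphi_m,\tilde v_k)$ on this open set, and to $\varphi_m$ elsewhere, is $\omega$-psh. These functions decrease to $g_k$. The last assertion follows from the first estimate in (P4).
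\end{proof}

The following criterion imposes no relation between the singularities of $u_k$ and those of $u$. For $n=1$ it is akin to the stability theorem for renormalized solutions in \cite{DMOP}.

\begin{prop}\label{prop:crit}
If $u_k\to u$ weakly, $V_u>0$ and $MA(u_k)\to MA(u)$ in total variation, then $u_k\to u$ in capacity.
\end{prop}
\begin{proof}
We may assume $u_k,u\le0$. Fix $\delta\in(0,1/4)$. By (P5), Lemma \ref{lem:glue} applies to the constant sequence $u-1$, with $v_k=u_k-\delta$ and $t=1$. It gives $u-1\le g_k\le u$.

On the plurifine open set $B_k=\{u-1>-C_k\}\cap\{\tilde v_k>u-2\delta\}$ we have $g_k=\tilde v_k$, so $MA(g_k)\ge(1-\epsilon_k)^nMA(u_k)$ there. Since $\tilde v_k\to u-\delta$ weakly, (P5) gives $MA(u)(B_k)\to V_u$, and hence $MA(u_k)(B_k)\to V_u$. Therefore
$$MA(g_k)(\{g_k\ge u-2\delta\})\to V_u .$$
Fix $s$ with $MA(u)(\{u\ge-s\})>0$. For every $b>1$ and all large $k$, Lemma \ref{lem:dom} gives $u-g_k\le2\delta+(s-\rho_k')/b$ with $\rho_k'$ normalized. As $b$ is arbitrary, $\Capa(\{g_k<u-3\delta\})\to0$ by (P4).

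Since $g_k-\max(u-1,u_k-\delta)\to0$ in capacity and $4\delta<1$, we obtain $\Capa(\{u_k<u-3\delta\})\to0$. The opposite bound is in (P5).
\end{proof}

Statements close to (i) and (iii) below are proved in \cite{PSWZ}.

\begin{prop}\label{prop:cont}
Let $u_k\to u$ in capacity, with $u_k\le0$ and $V_u>0$. Then:
\begin{itemize}
\item[(i)] $p_{k,\tau}\to p_\tau$ in capacity for every $\tau\ge0$;
\item[(ii)] $w_{u_k}(\tau)\to w_u(\tau)$ for all but countably many $\tau$;
\item[(iii)] if $V_{u_k}\to V_u$, then $P[u_k]\to P[u]$ in capacity.
\end{itemize}
\end{prop}
\begin{proof}
(i) Apply Lemma \ref{lem:glue} with $v_k=p_\tau-\delta$ and $t=\tau$. Then $g_k\le p_{k,\tau}$, so $\Capa(\{p_{k,\tau}<p_\tau-2\delta\})\to0$. The other bound is Lemma \ref{lem:usc}(i).

(ii) By (\ref{eq:contact}), the restriction of $MA(p_{k,\tau})$ to $\{u_k>-\tau\}$ is carried by $\{p_{k,\tau}=0\}$. Hence (i) and (P4) give
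$$\liminf w_{u_k}(\tau)\ge\liminf MA(p_{k,\tau})(\{u_k>-\tau\})\ge MA(p_\tau)(\{u>-\tau\})\ge w_u(\tau)-\int_{\{u=-\tau\}}\omega^n .$$
The last integral vanishes for all but countably many $\tau$. Conclude with Lemma \ref{lem:usc}(i).

(iii) Let $b>1$. By Lemma \ref{lem:energy}(ii), $w_u(\tau)\to V_u$ as $\tau\to\infty$. So we can choose $\tau$ as in (ii) with $b^n(V_u-w_u(\tau))<V_u$. The same inequality holds for $u_k$ when $k$ is large. Lemma \ref{lem:dom} with $\delta=s=0$ gives $0\le P[u_k]-p_{k,\tau}\le-\rho_k/b$ with $\rho_k$ normalized, and likewise for $u$. Now use (i) and (P4), and let $b\to\infty$.
\end{proof}

\section{Strong continuity of solutions.}\label{sec:main}
\subsection{Case $\lambda=0$.}
\begin{proof}[Proof of Theorem \ref{A}]
Note that $V_{\psi_k}\to V_\psi$. Assume (i), and let $u'$ be a weak cluster point of $\{u_k\}$. Then $\sup_Xu'=0$, $u'\le\psi$, and $MA(u')\ge\mu$ by (P5). As $V_{u'}\le V_\psi=\mu(X)$, we get $u'\in\E(\psi)$ and $MA(u')=\mu$. So $u'=u$, which proves (iii). The implication (iii)$\Rightarrow$(iv) is Proposition \ref{prop:crit}, (iv)$\Rightarrow$(ii) is Proposition \ref{prop:cont}(iii), and (ii)$\Rightarrow$(i) is clear.

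Now assume these conditions. The nonnegative functions $V_{\psi_k}-w_{u_k}$ are uniformly bounded, and they converge almost everywhere to $V_\psi-w_u$ by Proposition \ref{prop:cont}(ii). By Lemma \ref{lem:energy}(i), it follows that $E_{\psi_k}(u_k)\to E_\psi(u)>-\infty$ if and only if
$$\lim_{T\to\infty}\limsup_{k\to\infty}\int_T^\infty(V_{\psi_k}-w_{u_k})\,d\tau=0 .$$
This is equivalent to (\ref{eq:UI}), because Lemma \ref{lem:energy}(ii) gives
$$2^{-n-1}\int_X(\psi_k-u_k-2T)^+d\mu_k\le\int_T^\infty(V_{\psi_k}-w_{u_k})\,d\tau\le\int_X(\psi_k-u_k-T)^+d\mu_k .\qedhere$$
\end{proof}

Normalized $\omega$-psh functions are bounded in $L^r$ for every $r<\infty$. Hence (\ref{eq:UI}) holds whenever the densities of $\mu_k$ are bounded in some $L^q$ with $q>1$.

\begin{cor}
On $\M$, convergence with volumes is equivalent to convergence in capacity.
\end{cor}
\begin{proof}
One direction is Theorem \ref{A}, with $\mu_k$ a multiple of $\omega^n$. Conversely, let $\psi_k\to\psi$ in capacity. Then $\liminf V_{\psi_k}\ge V_\psi$ by (P4). Since $V_{\psi_k}=w_{\psi_k}(0)$, Lemma \ref{lem:usc}(i) gives $\limsup V_{\psi_k}\le V_\psi$.
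\end{proof}

\subsection{Case $\lambda<0$.}
\begin{proof}[Proof of Theorem \ref{B}]
By (P5), if $\varphi_k\to\varphi$ weakly then $e^{-\lambda\varphi_k}\mu_k\to e^{-\lambda\varphi}\mu$ in total variation. Put $v_k=u_k-\sup_Xu_k$.

Assume (i), and pass to a subsequence along which $v_k\to v$ weakly. The identity
$$e^{-\lambda\sup_Xu_k}\int_Xe^{-\lambda v_k}d\mu_k=V_{\psi_k}$$
shows that $\sup_Xu_k$ has a finite limit $c$. So $MA(v_k)\to e^{-\lambda(v+c)}\mu$ in total variation, and the limit has mass $V_\psi$. By Theorem \ref{A}, $v\in\E(\psi)$ and $MA(v)=e^{-\lambda(v+c)}\mu$. Thus $v+c=u$ by uniqueness, which proves (ii).

Assume (ii). Then $MA(u_k)\to MA(u)$ in total variation, so $V_{\psi_k}\to V_\psi$. Theorem \ref{A} gives (i) and convergence in capacity. Condition (\ref{eq:UI}) holds for $v_k$, since $\sup_Xu_k$ is bounded and $(\psi_k-v_k-T)^+e^{-\lambda v_k}\le\sup_{s\ge T}se^{\lambda s}$. This proves (iii), which trivially implies (ii).
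\end{proof}

\subsection{Case $\lambda>0$.}
We use the following consequence of Berndtsson's theorem \cite[Theorem 1.1]{Ber}. Let $\Omega\subset\C^n$ be a ball. Let $\phi_t(z)$ be smooth up to the boundary, and such that $\phi_{\mathrm{Re}\,\zeta}(z)$ is psh in $(\zeta,z)$ for $\mathrm{Re}\,\zeta$ near $[0,1]$. Give the Bergman space of $\Omega$ the norms $\|g\|_t^2=\int_\Omega|g|^2e^{-\phi_t}dz$. Then the dual norm $\|\xi\|_{t,*}$ of any bounded linear functional $\xi$ is log-convex in $t$.

Dual norms are used in this way in \cite{BL}. The idea of replacing the missing convexity of the Ding functional by positivity of direct images appears, in the polarized case, in \cite{Zha}. Here we localize it so as to get a bounded error on any K\"ahler manifold.

\begin{lem}\label{lem:convex}
For each $K>0$ there is $C=C(X,\omega,K)$ with the following property. Let $\Phi_t(x)$, $t\in\R$, be such that $(\zeta,x)\mapsto\Phi_{\mathrm{Re}\,\zeta}(x)$ is $K\omega$-psh on $\C\times X$, where $\omega$ is pulled back from $X$. Put $Z_t=\int_Xe^{-\Phi_t}\omega^n$. If $\Phi_0\le0$ and $Z_1<\infty$, then
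$$\log Z_t\ge t\log Z_1-(1-t)C\qquad\text{for }t\in(0,1).$$
\end{lem}
\begin{proof}
\emph{Step 1: a local inequality.} Let $B_r\subset\C^n$ be the ball of radius $r$ about the origin, and let $h=-\log(1-|z|^2)$. Suppose that $\Psi_{\mathrm{Re}\,\zeta}(z)+L|z|^2$ is psh on $\C\times B_2$ and that $\Psi_0\le L$, for some $L>0$. Set
$$I_t=\int_{B_1}e^{-\Psi_t-2n(1+t)h}dz,\qquad W=\int_{B_1}e^{-\Psi_1}dz .$$
We claim that, with $C$ depending only on $n$ and $L$,
\begin{equation}\label{eq:local}
I_1^{2-t}\le I_t\,(CW^2)^{1-t}.
\end{equation}
Regularize $\Psi+L|z|^2$ by convolution in $(\zeta,z)$. By monotone convergence and upper semicontinuity, we may then assume that $\Psi$ is smooth on $\R\times B_{3/2}$ and that $\Psi_0\le L+1$ on $B_1$. For $y\in\C^n$ put
$$\phi_t=\Psi_t+L|z-y|^2+2n\big[(1+t)h-t(1-t)\big].$$
We have $i\partial\bar\partial h\ge i\partial h\wedge\bar\partial h$. So for $t=\mathrm{Re}\,\zeta\ge-1/2$, the Levi form of the bracket at a vector $(a,v)\in\C\times\C^n$ is at least
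$$\tfrac12|a|^2-|a||\partial h(v)|+\tfrac12|\partial h(v)|^2\ge0 .$$
Thus Berndtsson's theorem applies on $\Omega=B_{(1+s)/2}$, for any $s<1$. We use the functional
$$\xi(g)=\int_{B_s}g\,e^{-\phi_1}dz .$$

By Cauchy--Schwarz, $\|\xi\|_{1,*}^2\le\xi(1)$. To estimate $\|\xi\|_{0,*}$, let $z\in B_s$. The ball with center $z$ and radius $(1-|z|)/2$ lies in $\Omega$, and $h\le h(z)+\log4$ on it. The mean value inequality gives
$$|g(z)|^2\le Ce^{4nh(z)+L(|y|+1)^2}\|g\|_0^2 .$$
Since $e^{-\phi_1}=e^{-\Psi_1-L|z-y|^2-4nh}$, we obtain
$$\|\xi\|_{0,*}^2\le G(y)W^2,\qquad G(y):=C\exp\big(L(|y|+1)^2-2L((|y|-1)^+)^2\big).$$
Note that $G$ is integrable on $\C^n$. By log-convexity of the dual norm,
$$\xi(1)^2\le\|1\|_t^2\,\|\xi\|_{t,*}^2\le\|1\|_t^2\,\xi(1)^t\,(G(y)W^2)^{1-t}.$$
Let $I_t(y)$ be the integral $I_t$ with the extra factor $e^{-L|z-y|^2}$ in the integrand. Then $\|1\|_t^2\le e^{2n(1-t)}I_t(y)$, and $\xi(1)\to I_1(y)$ as $s\to1$. Hence
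$$I_1(y)\le I_t(y)^{\frac1{2-t}}\big(e^{2n}G(y)W^2\big)^{\frac{1-t}{2-t}}.$$
The two exponents add up to $1$, and $\int_{\C^n}I_t(y)\,dy=(\pi/L)^nI_t$. Integrating in $y$ and using H\"older's inequality gives (\ref{eq:local}).

\emph{Step 2: summation.} Choose charts $z^1,\dots,z^m$ whose images contain $\overline{B_2}$ and whose unit balls cover $X$. Write $\omega^n=J_i\,dz^i$. The functions $\theta_i=((1-|z^i|^2)^+)^{4n}$, extended by zero, are $C^2$, and $S=\sum\theta_i$ is positive. So Step 1 applies in each chart to $\Psi^i=\Phi+\log S-\log J_i$, with $L=L(X,\omega,K)$. We have $\sum_iI_1^i=Z_1$ and $W^i\le Z_1/\min S$. Moreover
$$\sum_iI_t^i=\int_Xe^{-\Phi_t}S^{-1}\sum_i\theta_i^{\frac{1+t}2}\,\omega^n\le\Big(\frac{m}{\min S}\Big)^{\frac{1-t}2}Z_t .$$
Take the $(2-t)$-th root of (\ref{eq:local}), sum over $i$ and apply H\"older's inequality again. This yields $Z_1^{2-t}\le Z_t(CZ_1^2)^{1-t}$, that is, $Z_t\ge C^{-(1-t)}Z_1^t$.
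\end{proof}

From now on we write $Z(u):=\int_Xe^{-\lambda u}f\omega^n$ and $e(u):=-E_\psi(u)$. The same quantities for the $k$-th data are $Z_k$ and $e_k$.

\begin{lem}\label{lem:path}
Let $f=e^{-\chi}$ with $\chi\in PSH(X,K\omega)$ and $\chi\le K$, let $0<\lambda\le K$, and let $\psi\in\M$. Let $u\in\En(\psi)$ with $Z(u)<\infty$. For each $t\in(0,1)$ there is $v_t\in\En(\psi)$ such that
$$u\le v_t\le tu+(1-t)\psi,\qquad e(v_t)\le t\,e(u),\qquad\log Z(v_t)\ge t\log Z(u)-(1-t)C,$$
where $C$ depends only on $X,\omega,K$.
\end{lem}
\begin{proof}
Set $v_t=\big(\sup_{\tau\ge0}(p_\tau-t\tau)\big)^*$. The first inequalities follow from $p_0=u$ and $p_\tau\le t(u+\tau)+(1-t)\psi$. For $s\ge0$ we have $p_{s/t}\le\min(0,v_t+s)$, so $w_{v_t}(s)\ge w_u(s/t)$. Lemma \ref{lem:energy}(i) then gives $e(v_t)\le t\,e(u)$.

For a finite set $N\subset\mathbb Q_{\ge0}$ containing $0$, let
$$\Phi_t=\lambda\max_{\tau\in N}(p_\tau-t\tau)+\chi-K,\qquad t\in\R .$$
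This family satisfies the assumptions of Lemma \ref{lem:convex} with constant $2K$, and $\Phi_1=\lambda u+\chi-K$. The function $p_\tau$ is $1$-Lipschitz in $\tau$. So as $N$ exhausts $\mathbb Q_{\ge0}$, the maximum increases to $v_t$ almost everywhere, and it is always at least $u$. Dominated convergence gives the last inequality.
\end{proof}

\begin{prop}\label{prop:apriori}
Let $f,\lambda,\psi$ and $C$ be as in Lemma \ref{lem:path}. Then every solution $u\in\E^1(\psi)$ of $MA(u)=e^{-\lambda u}f\omega^n$ satisfies $F_{f,\psi,\lambda}(u)\ge-CV_\psi/\lambda$.
\end{prop}
\begin{proof}
The functional is translation invariant, so we normalize $\sup_Xu=0$. Then $\nu:=MA(u)/V_\psi=e^{-\lambda u}f\omega^n/Z(u)$. Put $x_t=\lambda(v_t-u)$, so that $0\le x_t\le(1-t)\lambda(\psi-u)$. By (P7) and Lemma \ref{lem:path},
$$\int_Xx_t\,d\nu\ge\frac{\lambda}{V_\psi}\big(e(u)-e(v_t)\big)\ge(1-t)\frac{\lambda e(u)}{V_\psi}.$$
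Lemma \ref{lem:energy} shows that $\psi-u\in L^1(\nu)$. Hence $\int_X\min(x_t,x_t^2)\,d\nu=o(1-t)$ as $t\to1$, by dominated convergence. Since $e^{-x}\le1-x+\min(x,x^2)$ for $x\ge0$, we get
$$\frac{Z(v_t)}{Z(u)}=\int_Xe^{-x_t}d\nu\le1-(1-t)\frac{\lambda e(u)}{V_\psi}+o(1-t).$$
On the other hand, Lemma \ref{lem:path} gives
$$\frac{Z(v_t)}{Z(u)}\ge e^{-(1-t)(\log Z(u)+C)}\ge1-(1-t)(\log Z(u)+C).$$
Letting $t\to1$ we find $\lambda e(u)/V_\psi\le\log Z(u)+C$, which is the claim.
\end{proof}

Under (\ref{H}), after enlarging $K$, the last two results hold with one constant $C$ for all $k$.

\subsubsection{Proof of Theorem \ref{C}.}
\begin{proof}[Proof of (1)]
We cut the path of Lemma \ref{lem:path} at a fixed energy level, as is done with geodesics in \cite{BBJ,DZ}. Coercivity says that $\log Z\le\gamma e+B_1$ on $\En(\psi)$, where $\gamma=\lambda(1-A)/V_\psi$. We may take $B_1\ge0$. Fix $\gamma'$ with $\gamma<\gamma'<\lambda(1-A')/V_\psi$. Then fix $R>0$ so large that $\gamma R+B_1+1+C\le\gamma'R$, where $C\ge0$ is the constant of Lemma \ref{lem:path}.

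We claim that for large $k$,
\begin{equation}\label{eq:ball}
\log Z_k(v)\le\gamma R+B_1+1\qquad\text{for all }v\in\En(\psi_k)\text{ with }e_k(v)\le R .
\end{equation}
Otherwise there is a subsequence of counterexamples $v_k$ converging weakly to some $v$. By Lemma \ref{lem:usc}(ii), $v\in\En(\psi)$ and $e(v)\le R$. So $\log Z(v)\le\gamma R+B_1<\infty$. Then (P8), applied to $\lambda_kv_k+\chi_k$, gives $Z_k(v_k)\to Z(v)$, which is a contradiction.

Let $k$ be large. By (\ref{eq:ball}), $Z_k(\psi_k)<\infty$. Take $u\in\En(\psi_k)$ with $u-\psi_k$ bounded, so that $Z_k(u)<\infty$. If $e_k(u)>R$, apply Lemma \ref{lem:path} with $t=R/e_k(u)$. Then $e_k(v_t)\le R$, and
$$t\log Z_k(u)\le\log Z_k(v_t)+C\le\gamma'R,\qquad\text{that is,}\qquad\log Z_k(u)\le\gamma'e_k(u).$$
Together with (\ref{eq:ball}), this gives $\log Z_k(u)\le\gamma'e_k(u)+\gamma'R$ in all cases. The inequality extends to $\En(\psi_k)$ by monotone convergence along $\max(u,\psi_k-j)$. Since $\gamma'V_{\psi_k}/\lambda_k\le1-A'$ for large $k$, the uniform coercivity follows.

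For such a $k$, a normalized maximizing sequence of $F_k$ has bounded energy. By Lemma \ref{lem:usc}(ii) and (P8), any weak cluster point is a maximizer, and (P6) gives a solution.
\end{proof}

For part (2) we need to transfer potentials between two singularity types.

\begin{lem}\label{lem:transfer}
Let $\psi,\psi'\in\M$ and $\kappa=V_{\max(\psi,\psi')}-V_{\psi'}$. Let $b>1$ and $N>0$ satisfy $b^n(\kappa+1/N)<V_\psi$. Given $u'\in\En(\psi')$, put $e'=-E_{\psi'}(u')$ and $T=N(e'+1)$. Then there are $u\in PSH(X,\omega)$ and $\rho\in PSH_{norm}(X,\omega)$ such that
$$\psi-T\le u\le\psi,\qquad u'\ge u+\rho/b,\qquad-E_\psi(u)\le e'+\kappa T .$$
\end{lem}
\begin{proof}
Let $u=P(\psi,\max(u',\psi-T))$, and write $p'_\tau=P(0,u'+\tau)$. By Lemma \ref{lem:energy}(i) and monotonicity, $V_{\psi'}-w_{u'}(T)\le1/N$. Let $m=\max(p'_T,\psi)$. Then
$$V_m-MA(p'_T)(\{p'_T\ge m\})\le V_{\max(\psi,\psi')}-w_{u'}(T)\le\kappa+1/N,\qquad MA(m)(\{m=0\})\ge V_\psi .$$
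Lemma \ref{lem:dom} with $\delta=s=0$ gives $p'_T\ge m+\rho/b$. Hence $u'\ge p'_T-T\ge\psi-T+\rho/b$. As $\rho\le0$, it follows that $u'\ge\max(u',\psi-T)+\rho/b\ge u+\rho/b$.

For $0\le\tau\le T$ let $q=\max(p'_\tau,\psi-T+\tau)$ and $r=P(\psi,q)$. Then $r$ has the singularity type of $\psi$, and $r\le\min(0,u+\tau)$. The measure $MA(\psi)$ is carried by $\{\psi=0\}$, so (P3) gives
$$V_\psi-w_u(\tau)\le MA(r)(\{r<0\})\le MA(q)(\{q<0\})\le V_q-w_{u'}(\tau)\le\kappa+V_{\psi'}-w_{u'}(\tau).$$
For $\tau\ge T$ we have $w_u(\tau)=V_\psi$. Integrating in $\tau$ proves the energy bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Put $V=V_\psi$ and $\Lambda_s(u)=\log\int_Xe^{-su}f\omega^n$, which is convex in $s$. Fix $\alpha\in(0,\lambda)$ as in (P8). By H\"older's inequality, if $0<s<s'$ and $b$ is large in terms of $s,s',\alpha$, then for normalized $\rho$
\begin{equation}\label{eq:holder}
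u'\ge u+\rho/b\quad\Longrightarrow\quad\Lambda_s(u')/s\le\Lambda_{s'}(u)/s'+C .
\end{equation}

Assume (a), and fix $\lambda''\in(\lambda,\lambda')$. Lemma \ref{lem:transfer} with $\psi'=\psi$ shows that every $u\in\En(\psi)$ satisfies $u\ge\psi-N(e(u)+1)+\rho/b$, where $b$ is as large as we like and $N=N(b)$. So (\ref{eq:holder}) gives $\Lambda_{\lambda''}(u)\le C(e(u)+1)$. Coercivity reads $\Lambda_\lambda(u)\le(1-A)\lambda e(u)/V+C$. By convexity in $s$, there is $\lambda_1>\lambda$ close to $\lambda$ with
\begin{equation}\label{eq:MT}
\Lambda_{\lambda_1}(u)\le\lambda_1e(u)/V+C .
\end{equation}
This inequality is invariant under adding constants to $u$, so it holds on all of $\E^1(\psi)$.

Fix $\lambda_2\in(\lambda,\lambda_1)$ and write $\lambda=\theta\lambda_2+(1-\theta)\alpha$, so that $\theta\lambda_2<\lambda$. Choose $b$ for which (\ref{eq:holder}) holds with $(s,s')=(\lambda_2,\lambda_1)$, and choose $N>2b^n/V$. For $\psi'$ as in (b) we have $V_{\psi'}<\Gamma V$ and $\kappa<(\Gamma-1)\Gamma V$. So if $\Gamma$ is close to $1$, then
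$$\kappa<1/N\qquad\text{and}\qquad\theta\lambda_2\Gamma(1+\kappa N)<\lambda .$$
Let $u'\in\En(\psi')$. Lemma \ref{lem:transfer}, (\ref{eq:holder}) and (\ref{eq:MT}) give
$$\Lambda_{\lambda_2}(u')\le\lambda_2\Gamma(1+\kappa N)\,e'/V_{\psi'}+C .$$
Since $\Lambda_\lambda(u')\le\theta\Lambda_{\lambda_2}(u')+C$, the functional $F_{f,\psi',\lambda}$ is coercive. Along a normalized maximizing sequence $u'_j$, the functions $e^{-\lambda u'_j}$ are bounded in $L^{\lambda_2/\lambda}(f\omega^n)$. So their integrals converge along a subsequence that converges weakly and almost everywhere. By Lemma \ref{lem:usc}(ii) the limit is a maximizer, and (P6) gives (b).

Conversely, assume (b). Lemma \ref{lem:dom} with $v=0$ gives $b>1$ and an $\omega$-psh function $\sigma\le b\psi$. For small $s>0$ let $\psi'=P[(1-s)\psi+s\sigma]$ and $a=1+s(b-1)$. If $\varphi\le0$ is $\omega$-psh and $\varphi\preccurlyeq a\psi$, then $\varphi/a\le\psi$ by (P2). Hence $\psi'\le a\psi\le\psi$. Also $V_{\psi'}\ge(1-s)^nV$, so (b) applies to $\psi'$. Coercivity gives $e^{-\lambda\psi'}f\in L^1$, and (a) follows with $\lambda'=a\lambda$.
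\end{proof}

\subsubsection{Proof of Theorem \ref{D}.}
\begin{proof}
Put $v_k=u_k-\sup_Xu_k$. We may assume that $v_k\to v$ weakly and almost everywhere, and under (\ref{H}) that $\chi_k\to\chi$ almost everywhere. Integrating the equation gives
\begin{equation}\label{eq:sup}
Z_k(v_k)=V_{\psi_k}e^{\lambda_k\sup_Xu_k}.
\end{equation}
We first show that in each case
\begin{equation}\label{eq:Lq}
e^{-\lambda_kv_k}f_k\to e^{-\lambda v}f\quad\text{in }L^q\text{ for some }q>1 .
\end{equation}

In case (1), Proposition \ref{prop:apriori} and Theorem \ref{C}(1) give $-C\le F_k(v_k)\le-A'e_k(v_k)+B'$ for large $k$. So $e_k(v_k)$ is bounded, and then so is $Z_k(v_k)$. By (\ref{eq:sup}), we are in case (2).

In case (2), (\ref{eq:sup}) and Fatou's lemma give $e^{-\lambda v-\chi}\in L^1$. Then (P8) gives (\ref{eq:Lq}).

In case (3), (\ref{eq:sup}) and $F_k(v_k)\ge-C$ show that $e_k(v_k)$ is bounded. So $v\in\E^1(\psi)$ by Lemma \ref{lem:usc}(ii), and $c(v)=c(\psi)$. By (P8), $e^{-\lambda v_k}\to e^{-\lambda v}$ in $L^r$ for some $r>p/(p-1)$. H\"older's inequality gives (\ref{eq:Lq}).

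By (\ref{eq:sup}) and (\ref{eq:Lq}), $\sup_Xu_k$ has a finite limit $c$. The densities of $MA(v_k)$ converge in $L^q$ to $e^{-\lambda(v+c)}f$, whose integral is $V_\psi$. In particular (\ref{eq:UI}) holds. Theorem \ref{A} shows that $v\in\En(\psi)$, that $MA(v)=e^{-\lambda(v+c)}f\omega^n$, and that $v_k\to v$ strongly and in capacity. Take $u=v+c$.
\end{proof}

\section{Log K\"ahler-Einstein metrics and examples.}\label{sec:KE}
Let $D$ be an effective $\R$-divisor with $c_1(X)-\{[D]\}=\lambda\{\omega\}$. Define $\chi_D$ by
$$[D]=Ric(\omega)-\lambda\omega+dd^c\chi_D,\qquad\sup_X\chi_D=0 .$$
The $(D,[\psi])$-log KE metrics correspond to the solutions in $\E^1(\psi)$ of $MA(u)=e^{-\lambda u+c}e^{-\chi_D}\omega^n$ with $c\in\R$ \cite[\S4]{Tru}. We normalize the potentials by $c=0$ if $\lambda\ne0$, and by $\sup_Xu=0$ if $\lambda=0$. Strong convergence of metrics refers to these potentials. The Ding functional of $(D,\psi)$ is $F_{e^{-\chi_D},\psi,\lambda}$, and $D$ is klt exactly when $e^{-\chi_D}\in L^1$.

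\begin{proof}[Proof of Theorem \ref{E}]
The functions $\chi_{D_k}$ are $K\omega$-psh for a fixed $K$, and they converge weakly to $\chi_D$. In case (i), (P8) gives $e^{-\chi_{D_k}}\to e^{-\chi_D}$ in $L^q$ for some $q>1$. The solutions given by (P6) have finite energy by Lemma \ref{lem:energy}, and Theorems \ref{A} and \ref{B} apply. In case (ii), condition (\ref{H}) holds, and Theorems \ref{C}(1) and \ref{D}(1) apply.
\end{proof}

The prescribed singularities may lie on a moving and degenerating divisor. For instance, let $s_k\to s\ne0$ be holomorphic sections of a hermitian line bundle with curvature $\Theta$, and let $a>0$ be such that $\omega-a\Theta>0$. The potentials $a\log|s_k|^2$ all have Monge-Amp\`ere measure $(\omega-a\Theta)^n$. By Propositions \ref{prop:crit} and \ref{prop:cont}, $P[a\log|s_k|^2]\to P[a\log|s|^2]$ with volumes.

We end with examples showing the role of the hypotheses. Let $X=\mathbb P^1$ and $\omega=dd^c\log(1+|z|^2)$. Define $G_a$ by $\omega+dd^cG_a=\delta_a$ and $\sup G_a=0$. With $J(v)=\int v\,\omega-E_0(v)$, Onofri's inequality \cite{Ono} reads
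\begin{equation}\label{eq:onofri}
\log\int e^{-\beta v}\omega\le-\beta\int v\,\omega+\frac{\beta^2}{2}J(v).
\end{equation}
In particular $F_{1,0,\lambda}$ is coercive for $0<\lambda<2$, and it is bounded above for $\lambda=2$.

\begin{esem}[Convergence of volumes is not automatic]\label{ex:vol}
Choose points $a_{k,j}$ with $\frac1k\sum_{j=1}^k\delta_{a_{k,j}}\to\omega$. Let $\varphi_k$ be the normalization of $\frac1{2k}\sum_jG_{a_{k,j}}$, and let $\psi_k=P[\varphi_k]$. Then $\varphi_k\le\psi_k\le0$ and $\varphi_k\to0$, so $\psi_k\to0$ weakly. However, $V_{\psi_k}=1/2$. By Theorem \ref{B}, the solutions for $\lambda<0$ do not converge to the solution with $\psi=0$.
\end{esem}

\begin{esem}[Theorem \ref{C}(1) fails for densities with zeros]\label{ex:open}
Let $\nu\in(0,1)$, $\lambda=2$, $f=e^{2\nu G_0}$ and $\psi_a=P[\nu G_a]$. These envelopes are rotations of each other, so $\psi_a\to\psi_0$ with volumes as $a\to0$. The elements of $\E^1(\psi_a)$ are the functions $u=\nu G_a+(1-\nu)v$ with $v\in\E^1(0)$, and
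$$F_{f,\psi_a,2}(u)=(1-\nu)^2E_0(v)+\frac{1-\nu}{2}\log\int e^{-2(1-\nu)v+2\nu(G_0-G_a)}\omega+\mathrm{const}.$$
For $a=0$, (\ref{eq:onofri}) bounds this by $-\nu(1-\nu)^2J(v)+C$, so the functional is coercive.

For $a\ne0$ take $v=\log(e^{G_a}+\epsilon)$. Then $E_0(v)=\frac12\log\epsilon+O(1)$ and the integral is at least $c/\epsilon$, so the functional is unbounded above. If $\nu<1/2$, this happens although $c(\psi_0)>\lambda$. If $\nu\ge1/2$, then $e^{-2\psi_a}f\notin L^1$ and the equation has no solution.
\end{esem}

\begin{esem}[Theorem \ref{D}(2) fails for densities with zeros]\label{ex:closed}
For $a\ne0$ let
$$u_a=\tfrac12\log\big(|z|^4+|z-a|^2\big)-\log(1+|z|^2),\qquad f_a=\frac{|z|^2|z-2a|^2}{2(1+|z|^2)^2}.$$
Pulling back $\omega$ by the map $z^2/(z-a)$ shows that $MA(u_a)=e^{-4u_a}f_a\omega$. The functions $u_a$ are smooth and uniformly bounded above, and $f_a\to f_0$ smoothly as $a\to0$. Yet $u_a\to\frac12G_0\notin\E(0)$. So the bound $F_k(u_k)\ge-C$ cannot be removed from Theorem \ref{D}(3). This is an instance of the blow-up without concentration described in \cite{LT}.
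\end{esem}

\begin{esem}[Sharpness of Theorem \ref{D}(1)]\label{ex:sharp}
The functions $\log\frac{r|z|^2+1/r}{1+|z|^2}$, $r>0$, all solve $MA(u)=e^{-2u}\omega$, and their suprema are unbounded. So coercivity cannot be weakened to boundedness from above.

Nor is it enough that the densities be pinched between positive constants. Let $\lambda\in(1,2)$ and $x=e^{G_0}\in[0,1]$, so that $\omega$ pushes forward to $dx$. Let $u_\epsilon(x)$ be the potential, with $u_\epsilon(1)=0$, of the probability measure $c_\epsilon(x+\epsilon)^{-\lambda}\omega$. Here $c_\epsilon\sim(\lambda-1)\epsilon^{\lambda-1}$. The mass of $\{x\le s\}$ equals $s+s(1-s)u_\epsilon'(s)$. From this one finds
$$0\le u_\epsilon(s)-\log s\le C(\epsilon/s)^{\lambda-1}\ \text{ for }s\ge\epsilon,\qquad|u_\epsilon'(s)|\le C/\epsilon\ \text{ for }s\le\epsilon .$$
Hence $f_\epsilon=e^{\lambda u_\epsilon}(x+\epsilon)^{-\lambda}$ lies between two positive constants and tends to $1$ in every $L^p$ with $p<\infty$. The functions $u_\epsilon-\lambda^{-1}\log c_\epsilon$ solve $MA(u)=e^{-\lambda u}f_\epsilon\omega$. Their suprema tend to $+\infty$, although $F_{1,0,\lambda}$ is coercive.
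\end{esem}

\end{document}
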